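\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title{$q$-Middle Convolution, Contour Integral and Connection Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

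\begin{abstract}
The $q$-middle convolution is associated with a Jackson integral, which gives solutions only under conditions at the two ends of the path. We replace it by a contour integral that needs no such condition, and we show that this integral produces all solutions of an irreducible convolved system of rank at least two. We then determine the Birkhoff connection matrix of the $q$-middle convolution in every rank. This is a $q$-analogue of the Riemann--Hilbert theorem of Dettweiler and Reiter. We apply the results to the $q$-Painlev\'e VI equation and to the $q$-Heun equation.
\end{abstract}

\section{Introduction}

Katz \cite{Katz} defined the middle convolution as an operation on local systems, and Dettweiler and Reiter \cite{DR1,DR2} gave it two descriptions in linear algebra. The additive one acts on the residue matrices of a Fuchsian system
\[
\frac{dY}{dx}=\sum_{i}\frac{A_i}{x-t_i}\,Y,
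\]
and it is realized on solutions by the Euler integrals $\int (x-s)^{\lambda}(s-t_i)^{-1}Y(s)\,ds$. The multiplicative one acts on monodromy matrices. Two facts make this theory effective. Pochhammer contours give solutions without any condition of convergence. Moreover, under irreducibility and rank conditions, the monodromy of the additive middle convolution is the multiplicative middle convolution of the monodromy \cite{DR2}.

The $q$-middle convolution $mc_\lambda$ of Sakai and Yamaguchi \cite{SY} acts on systems
\begin{equation}\label{eq:SY}
Y(qx)=B(x)Y(x),\qquad B(x)=B_\infty+\sum_{i=1}^N\frac{B_i}{1-x/b_i}.
\end{equation}
With $b_0=0$, the corresponding integrals are the Jackson integrals
\begin{equation}\label{eq:Jackson}
\int_0^{\xi\infty}\frac{P_\lambda(x,s)}{s-b_i}\,Y(s)\,d_qs,\qquad
P_\lambda(x,s)=\frac{(q^{\lambda+1}s/x;q)_\infty}{(qs/x;q)_\infty}.
\end{equation}
Sasaki, Takagi and Takemura \cite{STT} applied $mc_\lambda$ to the linear equation of Jimbo and Sakai \cite{JS} for the $q$-Painlev\'e VI equation. They identified it with an element of $W\big(D_5^{(1)}\big)$, and they derived integral transformations for that linear equation and for the $q$-Heun equation. These transformations \cite[Theorems 3.1, 5.2 and 5.4]{STT} are formal, and the authors posed the problem of finding more cycles.

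Arai and Takemura \cite{AT1,AT2} showed that \eqref{eq:Jackson} converges and gives a solution if all eigenvalues of $B(0)$ have modulus less than $1$ and all eigenvalues of $B_\infty$ have modulus greater than $|q^\lambda|$. This condition fails in the setting of \cite{STT}, where $1$ and $q^\lambda$ are eigenvalues. For the $q$-Heun equation, Takemura \cite{Tak} showed that the Jackson integral satisfies an inhomogeneous equation, which becomes homogeneous when the integrand is subdominant at both ends of the path. Nobukawa \cite{Nob} formulated the boundary condition for general systems and treated a system with $E_8^{(1)}$-symmetry. Adachi and Nobukawa \cite{AN} decomposed $mc_\lambda$ by a $q$-middle Laplace transform. To our knowledge, the effect of $mc_\lambda$ on the connection matrix has not been determined, even for the Jimbo--Sakai equation. The monodromy data of that equation were studied in \cite{JR,ORS}, and the action of other symmetries on them in \cite{Rof}.

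In this paper we prove $q$-analogues of both facts above. First, for every system with $B(0)$ invertible and every $q^\lambda\neq1$, we obtain a convergent transformation without boundary terms. It is a bijection between spaces of Floquet solutions (Theorem~\ref{thm:int}), and it yields a fundamental matrix when the new system is irreducible of rank at least two (Theorem~\ref{thm:complete}). Second, we define a multiplicative $q$-middle convolution of connection matrices. Under non-resonance conditions it gives the connection matrix of $mc_\lambda$ exactly, for arbitrary Jordan forms and without irreducibility (Theorem~\ref{thm:conn}). For every Fuchsian system and every $q^\lambda\notin q^{\Z}$, resonant or not, it gives all composition factors of rank at least two (Theorem~\ref{thm:res}). An example shows that the connection matrix does not determine the factors of rank one.

We use two known ideas. One is that a convolution is a scalar gauge transformation on the Fourier side; see \cite{Yam} for differential equations and \cite{AN,MY} for $q$-difference equations. The other is the use of closed contours with theta function weights in place of Jackson integrals, as in \cite{TV}.

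The paper is arranged as follows. Section~\ref{sec:mc} recalls the $q$-middle convolution and rewrites it as a bordered matrix. Section~\ref{sec:int} treats the integral transformation. Sections~\ref{sec:conn} and~\ref{sec:res} treat the connection matrix in the non-resonant case and in general. Section~\ref{sec:PVI} specializes to the $q$-Painlev\'e VI and $q$-Heun equations, and Section~\ref{sec:CR} contains concluding remarks.

Throughout, $0<|q|<1$ and $p=q^\lambda\neq1$. (For $p=1$ the kernel $P_\lambda$ is constant.) We identify scalars with scalar matrices, write $\Sp A$ for the spectrum of $A$, and set
\[
\vartheta(z)=(z;q)_\infty(q/z;q)_\infty,\qquad \delta(w)=\frac{w-p}{w-1},\qquad \mu(w)=\frac{(1/w;q)_\infty}{(p/w;q)_\infty}.
\]
Thus $\mu(w/q)=\delta(w)\mu(w)$.

\section{$q$-middle convolution}\label{sec:mc}

Let the matrices in \eqref{eq:SY} have size $m$, and set $B_0=1-B(0)$.

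\begin{Definition}[\cite{SY}]
The $q$-convolution of \eqref{eq:SY} is the system $\wh Y(qx)=F(x)\wh Y(x)$ for $\wh Y=(\wh Y_0,\dots,\wh Y_N)\in(\C^m)^{N+1}$ given by
\begin{equation}\label{eq:F}
\wh Y_0(qx)=\wh Y_0-y,\qquad
\wh Y_i(qx)=\wh Y_i-y+\frac{y+(p-1)\wh Y_i}{1-x/b_i}\quad(i\ge1),\qquad y=\sum_{j=0}^NB_j\wh Y_j .
\end{equation}
Set $\mathcal K=\bigoplus_{i=0}^N\ker B_i$ and $\mathcal L=\ker(F(\infty)-p)$. The $q$-middle convolution is the system whose matrix $\ol F(x)$ is induced by $F(x)$ on $(\C^m)^{N+1}/(\mathcal K+\mathcal L)$.
\end{Definition}

Every rational matrix that is regular at $0$ and $\infty$ has a \emph{realization}
\begin{equation}\label{eq:real}
B(x)=B_\infty+Q\big(1-xT^{-1}\big)^{-1}R,\qquad T\in GL_d(\C),\quad d\geq1 .
\end{equation}
For \eqref{eq:SY} we factor $B_i=Q_iR_i$ with $Q_i$ injective and $R_i$ surjective, and we let $T$ act as $b_i$ on the $i$-th block. We call this the standard realization. Other realizations are allowed, so the poles may have any order. Define a matrix of size $m+d$ by
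\begin{equation}\label{eq:Bt}
\wt B(x)=\wt B_\infty+\wt Q\big(1-xT^{-1}\big)^{-1}\wt R,\qquad
\wt B_\infty=\begin{pmatrix}B_\infty&0\\-R&1\end{pmatrix},\quad
\wt Q=\begin{pmatrix}Q\\1\end{pmatrix},\quad \wt R=(R,\;p-1).
\end{equation}
Its upper left block is $B(x)$, and $\wt B(0)=\left(\begin{smallmatrix}B(0)&(p-1)Q\\0&p\end{smallmatrix}\right)$. Set
\[
\cU=\im\big(\wt B(0)-1\big),\qquad \cN=\ker\big(\wt B_\infty-p\big).
\]

\begin{Proposition}\label{prop:border}
We have $\cN\subset\cU$, and $\wt B(x)$ acts as $p$ on $\cN$ and as $1$ on $\C^{m+d}/\cU$. The induced matrix $\ol B(x)$ on $\cU/\cN$ inherits a realization with the same $T$. For the standard realization, the map
\[
\varpi\big(\wh Y\big)=\Big(\sum\nolimits_{j=0}^N B_j\wh Y_j,\ \big(R_i\wh Y_i\big)_{i\ge1}\Big)
\]
identifies $\ol F(x)$ with $\ol B(x)$.
\end{Proposition}

\begin{proof}
We have $\cU=\{(y,z)\mid y-Qz\in\im B_0\}$. This space contains $\im\wt Q$, and it contains $\im(\wt B_\infty-1)$ because $(1,-Q)(\wt B_\infty-1)=(-B_0,0)$. In particular $\cN\subset\cU$, as $p\ne1$. Since $\wt R=(0,1)(p-\wt B_\infty)$, we have $\wt R\cN=0$. This proves the first two assertions.

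Equation \eqref{eq:F} gives $\varpi F(x)=\wt B(x)\varpi$. The kernel of $\varpi$ is $\mathcal K$ and its image is $\cU$. As $F(\infty)$ is the identity on $\mathcal K$ and $p\neq 1$, we get $\varpi(\mathcal L)=\cN$.
\end{proof}

For any realization we call $Y(qx)=\ol B(x)Y(x)$ the $q$-middle convolution.

\section{Floquet solutions and integral transformation}\label{sec:int}

In this section $B(0)$ is invertible. Then so are $\wt B(0)$ and $\ol B(0)$. The matrix $B_\infty$ may be singular.

Let $S_0$ be a finite union of sets $bq^{\Z_{\ge0}}$, and let $S_\infty$ be a finite union of sets $aq^{\Z_{\le0}}$. A contour \emph{separates} $S_0$ from $S_\infty$ if it is a finite sum of closed curves with winding number $1$ about $0$ and the points of $S_0$, and $0$ about the points of $S_\infty$. It exists when $S_0\cap S_\infty=\varnothing$. If $X$ is meromorphic on $\C^\times$ with poles in $S_0\cup S_\infty$, its \emph{moments} are the integrals $X_n=\frac1{2\pi i}\oint X(x)x^{-n-1}dx$ along such a contour.

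By Cauchy's formula, $X$ is the sum of the analytic continuations of $\sum_{n\ge0}X_nx^n$ and $\sum_{n<0}X_nx^n$, which have their poles in $S_\infty$ and $S_0$ respectively. This decomposition characterizes the moments. A bilateral series will always mean the sum of the continuations of its two halves. No common annulus of convergence is required.

\begin{Definition}
Let $\nu\in\C$ and $w_n=q^{n+\nu}$. We denote by $\cS_\nu(B)$ the space of sequences $(Y_n,\eta_n)_{n\in\Z}$ in $\C^m\oplus\C^d$ such that
\begin{equation}\label{eq:rec}
(w_n-B_\infty)Y_n=Q\eta_n,\qquad \eta_n-T^{-1}\eta_{n-1}=RY_n .
\end{equation}
We call $Y(x)=\sum_nY_nx^{n+\nu}$ a \emph{Floquet solution}.
\end{Definition}

Set $\Sigma_0=(\Sp T)q^{\Z_{\ge0}}$. Let $\Sigma_\infty$ be the union of the sets $aq^{\Z_{\le0}}$ over the zeros $a$ of the polynomial $\det(1-xT^{-1})\det B(x)$. Write $Y^+$, $\eta^+$ for the series over $n\ge0$ and $Y^-$, $\eta^-$ for the series over $n<0$. When we speak of their poles, we disregard the factor $x^\nu$.

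\begin{Lemma}\label{lem:Floquet}
\begin{enumerate}
\item[$(i)$] The series $Y^+$, $\eta^+$ converge near $0$, the series $Y^-$, $\eta^-$ converge near $\infty$, and all continue meromorphically to $\C^\times$. The poles of $Y^+$ and $\eta^+$ lie in $\Sigma_\infty$, those of $Y^-$ in $q\Sigma_0$, and those of $\eta^-$ in $\Sigma_0$. The sum $Y=Y^++Y^-$ satisfies $Y(qx)=B(x)Y(x)$.
\item[$(ii)$] If $q^\nu\notin(\Sp B(0)\cup\Sp B_\infty)q^{\Z}$, then $c=T^{-1}\eta_{-1}$ defines an isomorphism $\cS_\nu(B)\simeq\C^d$.
\item[$(iii)$] If $\Sigma_0\cap\Sigma_\infty=\varnothing$, then $\cS_\nu(B)$ is isomorphic to the space of all solutions $Y$ for which $x^{-\nu}Y$ is meromorphic on $\C^\times$ with poles in $q\Sigma_0\cup\Sigma_\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Equation \eqref{eq:rec} gives $(w_n-B(0))Y_n=QT^{-1}\eta_{n-1}$. The matrices $(w_n-B(0))^{-1}$ are bounded as $n\to+\infty$, and $(w_n-B_\infty)^{-1}\to0$ as $n\to-\infty$. So the sequence grows at most geometrically in both directions. Summing \eqref{eq:rec}, we obtain
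\begin{equation}\label{eq:pencil}
\begin{pmatrix}B_\infty&Q\\-R&1-xT^{-1}\end{pmatrix}\begin{pmatrix}Y^\pm(x)\\ \eta^\pm(x)\end{pmatrix}=\begin{pmatrix}Y^\pm(qx)\\ \pm x^\nu c\end{pmatrix}.
\end{equation}
The determinant of this matrix is $\det(1-xT^{-1})\det B(x)$. Inverting it continues $(Y^+,\eta^+)$ outwards. The second row and then the first row continue $\eta^-$ and $Y^-$ inwards. Adding the two equations proves $(i)$.

If $w_n\notin\Sp B_\infty$, then \eqref{eq:rec} reduces to
\begin{equation}\label{eq:Delta}
T^{-1}\eta_{n-1}=\Delta(w_n)\eta_n,\qquad \Delta(w)=1-R(w-B_\infty)^{-1}Q .
\end{equation}
Since $\det\Delta(w)=\det(w-B(0))/\det(w-B_\infty)$, we get $(ii)$.

For $(iii)$, set $\eta=(1-xT^{-1})^{-1}RY$, and take the moments of $x^{-\nu}Y$ and $x^{-\nu}\eta$ along a contour $\Gamma$ separating $\Sigma_0$ from $\Sigma_\infty$. Both $\Gamma$ and $q\Gamma$ separate $q\Sigma_0$ from $\Sigma_\infty$, so the moments satisfy \eqref{eq:rec}. This construction is inverse to the summation in $(i)$.
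\end{proof}

Let $w=q^\nu\notin q^{\Z}\cup pq^{\Z}$. Define a constant $C_\nu$ and a $q$-periodic function $e_\nu$ by
\[
C_\nu=\frac{(q;q)_\infty(q/p;q)_\infty}{w\,\vartheta(p/w)},\qquad e_\nu(z)=z^\nu\frac{\vartheta(wz/p)}{\vartheta(z/p)} .
\]

\begin{Lemma}\label{lem:kernel}
Let $p\notin q^{\Z_{>0}}$. Suppose that the halves $f^+$ and $f^-$ of $\sum_nf_nx^{n+\nu}$ converge near $0$ and $\infty$, and that they continue meromorphically with poles in $S_\infty$ and $S_0$ respectively. Then
\begin{align}
\sum_n\frac{\mu(w_n)}{w_n-1}f_nx^{n+\nu}&=\frac{C_\nu}{2\pi i}\sum_\pm\oint_{\Gamma^\pm}P_\lambda(x,s)\,e_\nu(x/s)f^\pm(s)\,\frac{ds}{s},\label{eq:K1}\\
\sum_n\mu(w_n)f_nx^{n+\nu}&=\frac{(p-1)C_\nu}{2\pi i}\sum_\pm\oint_{\Gamma^\pm}\frac{P_\lambda(x,s)}{s-x}\,e_\nu(x/s)f^\pm(s)\,ds.\label{eq:K2}
\end{align}
The contours separate $p^{-1}xq^{\Z_{\ge0}}$ from $xq^{\Z_{<0}}$, and in \eqref{eq:K2} also from $x$. In addition, $S_\infty$ lies outside $\Gamma^+$ and $S_0$ lies inside $\Gamma^-$. If $S_0\cap S_\infty=\varnothing$, one may take $\Gamma^+=\Gamma^-$.
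\end{Lemma}

\begin{proof}
For $|q|<|z|<|p|$, Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR} gives
\[
\sum_{n\in\Z}\frac{\mu(w_n)}{w_n-1}z^n=\frac{\mu(w)}{w-1}\sum_{j\in\Z}\frac{(p/w;q)_j}{(q/w;q)_j}\Big(\frac qz\Big)^j
=\frac{C_\nu\,\vartheta(wz/p)}{(q/z;q)_\infty(z/p;q)_\infty}=:k(z).
\]
By analytic continuation in $p$, the moments of $k$ along a contour separating $q^{\Z_{>0}}$ from $pq^{\Z_{\le0}}$ are $\mu(w_n)/(w_n-1)$ for all $p$ under consideration. Moreover $(x/s)^\nu k(x/s)=C_\nu P_\lambda(x,s)e_\nu(x/s)$.

For small $|x|$, the contour $\Gamma^+$ can be taken inside the disc of convergence of $f^+$, and termwise integration gives the half $n\ge0$ of \eqref{eq:K1}. The integral is holomorphic for $x\notin pS_\infty$, so it is the analytic continuation of this half. The same argument for large $|x|$ and $x\notin qS_0$ gives the other half. Finally, subtract \eqref{eq:K1} at $x$ from \eqref{eq:K1} at $qx$, and use $P_\lambda(qx,s)-P_\lambda(x,s)=(p-1)sP_\lambda(x,s)/(s-x)$. This gives \eqref{eq:K2}.
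\end{proof}

For an element of $\cS_\nu(B)$ we set
\begin{equation}\label{eq:transf}
Z_n=\begin{pmatrix}(w_n-1)Y_n\\T^{-1}\eta_{n-1}\end{pmatrix},\qquad
\wt Y_n=\frac{\mu(w_n)}{w_n-1}Z_n,\qquad \wt\eta_n=\mu(w_n)\eta_n .
\end{equation}

\begin{Theorem}\label{thm:int}
Let $B(0)$ be invertible and $q^\nu\notin q^{\Z}\cup pq^{\Z}$.
\begin{enumerate}
\item[$(i)$] The vectors $\wt Y_n$ lie in $\cU$. Equation \eqref{eq:transf}, followed by reduction modulo $\cN$, is an isomorphism $\cS_\nu(B)\to\cS_\nu(\ol B)$. In particular $\wt Y(x)=\sum_n\wt Y_nx^{n+\nu}$ converges, and its class solves the $q$-middle convolution.
\item[$(ii)$] If $p\notin q^{\Z_{>0}}$, then $\wt Y(x)$ is the integral \eqref{eq:K1} with $f_n=Z_n$, $S_0=\Sigma_0$ and $S_\infty=\Sigma_\infty$. For the standard realization with $\Sigma_0\cap\Sigma_\infty=\varnothing$, this says that $\wt Y=\varpi(\wh Y)$, where
\begin{equation}\label{eq:contour}
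\wh Y_i(x)=-\frac{C_\nu}{2\pi i}\oint\frac{P_\lambda(x,s)}{s-b_i}\,e_\nu(x/s)\,Y(s)\,ds,\qquad i=0,\dots,N,
\end{equation}
and the contour separates $\Sigma_0\cup p^{-1}xq^{\Z_{\ge0}}$ from $\Sigma_\infty\cup xq^{\Z_{<0}}$.
\end{enumerate}
\end{Theorem}

For $p\in q^{\Z_{>0}}$, the function $\mu(w)/(w-1)$ is a polynomial in $1/w$. The transformation is then a $q$-difference operator, and no integral is needed.

\begin{proof}
$(i)$ Write $\wt Y_n=(y_n,z_n)$. Equation \eqref{eq:rec} for $\wt B$ reads
\[
(w_n-B_\infty)y_n=Q\wt\eta_n,\qquad (w_n-1)z_n=\wt\eta_n-Ry_n,\qquad T^{-1}\wt\eta_{n-1}=\wt\eta_n-Ry_n-(p-1)z_n .
\]
The second equation determines $z_n$. Given it, the third is equivalent to $T^{-1}\wt\eta_{n-1}=\delta(w_n)(\wt\eta_n-Ry_n)$. The numbers $\mu(w_n)$ are finite and non-zero, and $\mu(w_{n-1})=\delta(w_n)\mu(w_n)$. So the substitution $y_n=\mu(w_n)Y_n$, $\wt\eta_n=\mu(w_n)\eta_n$ turns these equations into \eqref{eq:rec}. Hence \eqref{eq:transf} is an isomorphism $\cS_\nu(B)\to\cS_\nu(\wt B)$.

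By Proposition~\ref{prop:border} we have $(w_n-1)\wt Y_n\in\cU$, so $\wt Y_n\in\cU$. Since $w_n-\wt B_\infty$ is invertible on $\cN$ and $\wt R\cN=0$, each element of $\cS_\nu(\ol B)$ lifts uniquely to $\cS_\nu(\wt B)$. Convergence follows from Lemma~\ref{lem:Floquet} applied to $\wt B$.

$(ii)$ The halves of $\sum_n Z_nx^{n+\nu}$ are $Z^\pm=\big(Y^\pm(qx)-Y^\pm(x),\ xT^{-1}\eta^\pm(x)\pm x^\nu c\big)$. Their poles lie in $\Sigma_\infty$ and $\Sigma_0$ respectively, so Lemma~\ref{lem:kernel} applies. For the standard realization, $Z^++Z^-$ is the image under $-\varpi$ of $\big(xY(x)/(x-b_i)\big)_{i=0}^N$.
\end{proof}

Thus \eqref{eq:contour} has the integrand of \eqref{eq:Jackson} up to a $q$-periodic factor, and the exponent $\nu$ takes the place of $\xi$. We now show that these cycles suffice.

\begin{Theorem}\label{thm:complete}
Let $B(0)$ be invertible. Assume that no non-zero row vector $\ell(x)$ of Laurent polynomials satisfies $\ell(qx)\ol B(x)=\rho\,\ell(x)$ with $\rho\in\C^\times$. This holds if the $q$-middle convolution is irreducible over $\C(x)$ of rank at least two. Let $\Omega\subset\C$ be a non-empty open set. Then the $q$-middle convolution has a fundamental matrix whose columns are transforms of Floquet solutions with exponents $\nu\in\Omega$.
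\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:int} it suffices to show that the Floquet solutions of $\ol B$ with $\nu\in\Omega$ contain a fundamental matrix, after shrinking $\Omega$ to avoid the exceptional exponents. We drop the bar.

Write $x^{-\nu}Y^\pm=H^\pm(x,w)c$ with $w=q^\nu$, and set $g(x)=Q(1-xT^{-1})^{-1}$. By \eqref{eq:pencil},
\begin{equation}\label{eq:H}
wH^\pm(qx,w)=B(x)H^\pm(x,w)\pm g(x).
\end{equation}
Fix $x_0$ such that the points $x_j=q^jx_0$ avoid $\Sigma_0\cup\Sigma_\infty$. The coefficients of $H^\pm$ are rational in $w$, and the geometric bounds of Lemma~\ref{lem:Floquet} are locally uniform in $w$. Hence $H^+(x_j,w)$ is meromorphic on $\C$ and regular at $w=0$, while $H^-(x_j,w)$ is meromorphic on $\C^\times\cup\{\infty\}$ and vanishes at $w=\infty$.

Suppose that a row vector $\ell_0\ne0$ annihilates $H^+(x_0,w)+H^-(x_0,w)$ for all $\nu\in\Omega$. Then $f(w)=\ell_0H^+(x_0,w)=-\ell_0H^-(x_0,w)$ is rational. Define $\ell_j$ for $j\in\Z$ by $\ell_{j+1}B(x_j)=\ell_j$, and set $\varepsilon_j=\ell_{j+1}g(x_j)$. Iterating \eqref{eq:H} gives the expansions
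\[
f=-\sum_{j\ge0}\varepsilon_jw^j\quad\text{at }0,\qquad f=\sum_{j<0}\varepsilon_jw^j\quad\text{at }\infty .
\]
So the denominator of $f$ annihilates the formal series $\sum_{j\in\Z}\varepsilon_jw^j$. That is, $(\varepsilon_j)$ satisfies a non-trivial recurrence with constant coefficients on $\Z$. The same is true of $(\ell_j)$, by $\ell_j=\ell_{j+1}B_\infty+\varepsilon_jR$ and the Cayley--Hamilton theorem.

Therefore $\ell_j$ is a finite sum of terms $j^k\rho^{-j}\ell_{\rho,k}(x_j)$, where the $\ell_{\rho,k}$ are Laurent polynomials and the $\rho\in\C^\times$ are distinct modulo $q^{\Z}$. Clear the denominators in $\ell_{j+1}B(x_j)=\ell_j$, fix $\rho$, and compare the terms of highest degree in $j$. We get $\ell_{\rho,k}(qx)B(x)=\rho\,\ell_{\rho,k}(x)$ with $\ell_{\rho,k}\neq0$, a contradiction. Hence the values of the Floquet solutions at $x_0$ span the whole space.
\end{proof}

\section{$q$-middle convolution and connection matrix}\label{sec:conn}

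In this section and the next, the system is \emph{Fuchsian}, i.e., $B(0)$ and $B_\infty$ are invertible, and $p\notin q^{\Z}$. A finite subset of $\C^\times$ is \emph{non-resonant} if no quotient of two of its elements lies in $q^{\Z\setminus\{0\}}$.

We recall the classification of Birkhoff \cite{Bir} in the form given by Sauloy \cite{Sau1,Sau2}. There are constant invertible matrices $A_0$, $A_\infty$ with non-resonant spectra, and invertible matrices $\Psi$, $\Phi$, meromorphic at $0$ and $\infty$ respectively, such that
\[
\Psi(qx)B(x)=A_0\Psi(x),\qquad \Phi(qx)A_\infty=B(x)\Phi(x).
\]
The \emph{connection matrix} $D=\Psi\Phi$ is meromorphic on $\C^\times$ and satisfies $D(qx)A_\infty=A_0D(x)$. We call $(A_0,D,A_\infty)$ a \emph{connection datum}. A morphism to $(A_0',D',A_\infty')$ is a pair of Laurent polynomial matrices $M_0$, $M_\infty$ with $M_0D=D'M_\infty$ and $M_j(qx)A_j=A_j'M_j(x)$ for $j=0,\infty$. The matrix $M_j$ is constant if $\Sp A_j\cup\Sp A'_j$ is non-resonant. The category of Fuchsian systems with rational gauge morphisms is equivalent to the category of such triples.

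If $\Sp B(0)$ and $\Sp B_\infty$ are non-resonant, there is a unique choice with $\Psi(0)=\Phi(\infty)=1$. It has $A_0=B(0)$ and $A_\infty=B_\infty$, and it depends holomorphically on $B$. We call it \emph{canonical}.

Choose a non-resonant set $\mathbf b$ such that the poles of $D$ lie in $\mathbf bq^{\Z}$. Let $D_n$ be the moments of $D$ along a contour separating $\mathbf bq^{\Z_{>0}}$ from $\mathbf bq^{\Z_{\le0}}$. Multiplying the contour by $q^{-1}$ gives
\begin{equation}\label{eq:Syl}
r_n:=D_n-q^nA_0^{-1}D_nA_\infty=-\sum_{b\in\mathbf b}\Res_{x=b}D(x)x^{-n-1}.
\end{equation}
A \emph{pole triple} is a triple of matrices $(v,T,u)$ with $\Sp T\subset\mathbf b$ and $r_n=vT^{-n}u$ for all $n\in\Z$. It exists because $r_n$ is an exponential polynomial in $n$, and a pole triple of minimal size is unique up to similarity (see, e.g., \cite{Son}). For simple poles, it amounts to a factorization of the residues of $D$.

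If the matrix $T$ in \eqref{eq:real} has non-resonant spectrum, there is a pole triple with this $T$, namely
\begin{equation}\label{eq:uv}
u=\sum_{b\in\Sp T}\Res_{x=b}(x-T)^{-1}R\Phi(x),\qquad v=A_0^{-1}\sum_{b\in\Sp T}\Res_{x=b}\Psi(qx)Q(x-T)^{-1}.
\end{equation}
Indeed, $A_0D(x)=\Psi(qx)B(x)\Phi(x)$, and the outer factors are holomorphic near $\Sp T$. With these factors fixed, the equality of the residue sum in \eqref{eq:Syl} with $vT^{-n}u$ is clear for diagonalizable $T$, and it follows in general by continuity.

\begin{Definition}\label{def:mult}
Assume that
\begin{equation}\label{eq:N}
\Sp A_0\cup\{1,p\}\quad\text{and}\quad\Sp A_\infty\cup\{1,p\}\quad\text{are non-resonant},
\end{equation}
and let $(v,T,u)$ be a pole triple. Set $\alpha_0=\beta_0=1$, and for $n\ne0$ set $\alpha_n=(A_0-1)(A_0-q^n)^{-1}$ and $\beta_n=(p-A_\infty)(p-q^nA_\infty)^{-1}$. The \emph{multiplicative $q$-convolution} is $(\wh A_0,\wh D,\wh A_\infty)$, where $\wh D(x)=\sum_n\wh D_nx^n$ and
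\begin{gather*}
\wh A_0=\begin{pmatrix}A_0&(A_0-1)v\\0&p\end{pmatrix},\qquad
\wh A_\infty=\begin{pmatrix}A_\infty&0\\u(A_\infty-p)&1\end{pmatrix},\\
\wh D_n=\begin{pmatrix}q^n\alpha_nD_n\beta_n&0\\0&0\end{pmatrix}
+\frac1{p-q^n}\begin{pmatrix}-q^n\alpha_nv\\p\end{pmatrix}T^{-n}\big({-q^n}u\beta_n,\ 1\big).
\end{gather*}
\end{Definition}

Multiplying out the four blocks and using \eqref{eq:Syl}, we find
\begin{equation}\label{eq:Sylhat}
\wh A_0\wh D_n-q^n\wh D_n\wh A_\infty=\wh A_0\diag\big(0,T^{-n}\big).
\end{equation}
The $\wh D_n$ grow at most geometrically, and the two halves of $\wh D$ satisfy
\[
\wh A_0\wh D^\pm(x)-\wh D^\pm(qx)\wh A_\infty=\pm\wh A_0\diag\big(0,(1-xT^{-1})^{-1}\big).
\]
Hence $\wh D$ is meromorphic on $\C^\times$ with moments $\wh D_n$, and $\wh D(qx)\wh A_\infty=\wh A_0\wh D(x)$. The same equation shows that $\wh D$ depends continuously on $(A_0,D,A_\infty,v,T,u)$, locally uniformly away from $\mathbf bq^{\Z}$.

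To sum the series we use Kronecker's function, a special case of the ${}_1\psi_1$ sum:
\[
\phi(z;a)=\frac{(q;q)^2_\infty\,\vartheta(az)}{\vartheta(a)\vartheta(z)}=\sum_{n\in\Z}\frac{z^n}{1-aq^n}\quad(|q|<|z|<1).
\]
It satisfies $\phi(qz;a)=a^{-1}\phi(z;a)$ and $\phi(z;qa)=z^{-1}\phi(z;a)$. Set $\omega(w)=\vartheta(w)/\vartheta(w/p)$ and $h=\delta\omega$. The function $h$ is holomorphic and non-zero outside $\{1,p\}q^{\Z\setminus\{0\}}$.

For $T=\diag(b_1,\dots,b_d)$, let $v_k$ be the columns of $v$ and $u_k$ the rows of $u$. Define
\begin{gather}
G(x)=\begin{pmatrix}D(x)&\big(\phi(x/b_k;A_0^{-1})v_k\big)_k\\[1mm] \big(u_k\phi(x/b_k;A_\infty/p)\big)_k&\diag\big(\phi(x/b_k;1/p)\big)_k\end{pmatrix},\label{eq:G}\\
L_0=\begin{pmatrix}\delta(A_0)&v\\0&1\end{pmatrix}^{-1},\qquad
L_\infty=\begin{pmatrix}\delta(A_\infty)^{-1}&0\\u&1\end{pmatrix}^{-1}.\nonumber
\end{gather}

\begin{Lemma}\label{lem:theta}
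\begin{enumerate}
\item[$(i)$] Let $T$ be diagonal, and let neither $1$ nor $p$ be an eigenvalue of $A_0$ or $A_\infty$. Then
\[
\wh D=L_0GL_\infty,\qquad \wh A_0L_0=L_0\diag(A_0,p),\qquad L_\infty\wh A_\infty=\diag(A_\infty,1)L_\infty .
\]
This also holds when $D$ is rectangular.
\item[$(ii)$] Let $T$ be diagonalizable, and let the $2m+2$ numbers formed by $1$, $p$ and the eigenvalues of $A_0$ and $A_\infty$ be distinct modulo $q^{\Z}$. Then
\begin{equation}\label{eq:det}
\det\wh D(x)=\frac{\det h(A_\infty)}{\det h(A_0)}\,\det\phi\big(xT^{-1};1/p\big)\,\det D(x/p),
\end{equation}
and the upper left block of $\wh D(x)^{-1}$ is $h(A_\infty)^{-1}D(x/p)^{-1}h(A_0)$. By continuity, both statements hold for every limit of such data that satisfies \eqref{eq:N}.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(i)$ The last two identities are direct. With $\tau=q^n$, the moments of $G$ are
\[
G_n=\begin{pmatrix}D_n&A_0(A_0-\tau)^{-1}vT^{-n}\\pT^{-n}u(p-\tau A_\infty)^{-1}&p(p-\tau)^{-1}T^{-n}\end{pmatrix}.
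\]
Three blocks of $L_0G_nL_\infty$ agree with those of $\wh D_n$ at once. For the upper left block, let $a$ and $c$ denote multiplication by $A_0$ on the left and by $A_\infty$ on the right, and substitute $vT^{-n}u=(1-\tau c/a)D_n$. Both sides become
\[
\frac{\tau(a-1)(p-c)(ap-\tau^2c)}{a(a-\tau)(p-\tau c)(p-\tau)}\,D_n .
\]

$(ii)$ Take $A_0=\diag(\rho_i)$, $A_\infty=\diag(\kappa_j)$ and $T$ diagonal. Comparing moments gives $D_{ij}(x)=\sum_kv_{ik}u_{kj}\phi(x/b_k;\kappa_j/\rho_i)$. We have
\[
\phi(z;\kappa/\rho)-\frac{\phi(z;1/\rho)\phi(z;\kappa/p)}{\phi(z;1/p)}=\frac{\omega(\kappa)}{\omega(\rho)}\,\phi(z/p;\kappa/\rho).
\]
Indeed, both sides are multiplied by $\rho/\kappa\notin q^{\Z}$ under $z\to qz$, they are regular at $z=1$, and they have the same residue at $z=p$. So their difference is holomorphic on $\C^\times$, and it vanishes. Hence the Schur complement of the lower right block of $G$ is $\omega(A_0)^{-1}D(x/p)\omega(A_\infty)$. Now apply $(i)$.
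\end{proof}

Set $\gamma(w)=1/\mu(w/q)=(pq/w;q)_\infty/(q/w;q)_\infty$.

\begin{Theorem}\label{thm:conn}
Assume that the sets $\Sp B(0)\cup\{1,p\}$, $\Sp B_\infty\cup\{1,p\}$ and $\Sp T$ are non-resonant. Let $(A_0,D,A_\infty)$ and $(\wt A_0,\wt D,\wt A_\infty)$ be the canonical data of $B$ and $\wt B$, with pole triples $(v,T,u)$ and $(\wt v,T,\wt u)$ given by \eqref{eq:uv}. Set
\[
\Theta_0=\left(\begin{pmatrix}\gamma(A_0)^{-1}\\0\end{pmatrix},\ \wt v\right),\qquad
\Theta_\infty=\begin{pmatrix}\big(\gamma(A_\infty),\ 0\big)\\ \wt u\end{pmatrix}.
\]
\begin{enumerate}
\item[$(i)$] The constant matrices $\Theta_0$ and $\Theta_\infty$ are invertible, and
\begin{equation}\label{eq:main}
\wt D(x)=\Theta_0\wh D(x)\Theta_\infty,\qquad \wt A_0\Theta_0=\Theta_0\wh A_0,\qquad \Theta_\infty\wt A_\infty=\wh A_\infty\Theta_\infty .
\end{equation}
\item[$(ii)$] Set $\wh\cU=\im(\wh A_0-1)$ and $\wh\cN=\ker(\wh A_\infty-p)$. The spaces $\wh D(x)^{-1}\wh\cU$ and $\wh D(x)\wh\cN$ do not depend on $x$. Up to constant changes of bases, the canonical connection matrix of the $q$-middle convolution is the map
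\begin{equation}\label{eq:MC}
\big(\wh D(x)^{-1}\wh\cU\big)\big/\wh\cN\ \longrightarrow\ \wh\cU\big/\big(\wh D(x)\wh\cN\big)
\end{equation}
induced by $\wh D(x)$, with the exponent matrices induced by $\wh A_\infty$ and $\wh A_0$.
\end{enumerate}
\end{Theorem}

We call \eqref{eq:MC} the \emph{multiplicative $q$-middle convolution}.

\begin{proof}
Call a realization \emph{generic} if the $d$ eigenvalues of $T$ are distinct modulo $q^{\Z}$, the $2m+2$ numbers in Lemma~\ref{lem:theta}$(ii)$ are distinct modulo $q^{\Z}$, and no row of $u$ vanishes in an eigenbasis of $T$. (The last condition is used only in Section~\ref{sec:res}.)

Generic realizations are dense. We first perturb $T$. The second condition then excludes countably many algebraic subsets of the space of $(B_\infty,Q,R)$. They are proper, because a rank one perturbation of a matrix with distinct eigenvalues can have any characteristic polynomial. The third condition excludes a proper analytic subset of the connected set where $B_\infty$ is invertible and non-resonant, because $u=R$ for $Q=0$.

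The hypotheses of the theorem are open, and all terms in \eqref{eq:main} are continuous. So we may prove \eqref{eq:main} for a generic realization with $T=\diag(b_k)$. Set
\[
J=\begin{pmatrix}1-A_\infty\\R\end{pmatrix},\qquad J'=\big(A_0-p,\ (p-1)Q\big).
\]
Then $\wt A_\infty=1-J(1,0)$, $\wt A_0=p+\binom10J'$, $\wt A_\infty J=JA_\infty$ and $J'\wt A_0=A_0J'$. We claim that
\begin{equation}\label{eq:key}
\wt uJ=u\,(p-A_\infty)\gamma(A_\infty),\qquad J'\wt v=(A_0-1)\gamma(A_0)^{-1}v .
\end{equation}
The proof rests on the identity $\wt\Delta(w)=\delta(w)\Delta(w)$ for the matrices \eqref{eq:Delta} of $\wt B$ and $B$, which is immediate from \eqref{eq:Bt}.

Let $A_\infty e=\kappa e$, and expand at $\infty$
\[
\eta(x)=\big(1-xT^{-1}\big)^{-1}R\Phi(x)e=\sum_{j\ge1}\eta_{-j}x^{-j}.
\]
Define $\wt\eta$ in the same way from $\wt R\wt\Phi(x)Je$. The $k$-th components of $\eta$ and $\wt\eta$ have the residues $-b_ku_ke$ and $-b_k\wt u_kJe$ at $b_k$. The coefficients satisfy \eqref{eq:Delta} for $n\le-1$ with $w_n=q^n\kappa$. We have $\eta_{-1}=-TRe$, and $\wt\eta_{-1}=(p-\kappa)\eta_{-1}$ since $\wt RJ=R(p-A_\infty)$. Hence
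\[
\wt\eta_{-j}=f(q^j)\,\eta_{-j},\qquad f(s)=\frac{(p-\kappa)\gamma(\kappa)}{\gamma(q\kappa/s)}=\sum_{i\ge0}f_is^i .
\]
Choose $j_0$ with $|q|^{j_0}$ smaller than the radius of convergence of $f$, and let $\eta^*$ be the part $j\ge j_0$ of $\eta$. Up to a Laurent polynomial, $\wt\eta(x)=\sum_if_i\,\eta^*(q^{-i}x)$. This series converges locally uniformly on $\C^\times\setminus\Sigma_0$, because $\eta^*(q^{-i}x)=O(|q|^{ij_0})$. By non-resonance, only the term $i=0$ has a pole at $b_k$. So the residue is multiplied by $f_0=(p-\kappa)\gamma(\kappa)$. This is the first half of \eqref{eq:key}.

Next let $e$ be a row vector with $eA_0=\rho e$, and expand at $0$
\[
\xi(x)=e\Psi(qx)Q\big(1-xT^{-1}\big)^{-1}=\sum_{n\ge0}\xi_nx^n .
\]
Define $\wt\xi$ from $eJ'\wt\Psi(qx)\wt Q$. The residues of the $k$-th components at $b_k$ are $-b_k\rho\,ev_k$ and $-b_k\rho\,eJ'\wt v_k$. The coefficients $\psi_n$ of $e\Psi(qx)$ satisfy $\psi_n(q^{-n}\rho-B_\infty)=\xi_nR$ and $\xi_n-\xi_{n-1}T^{-1}=\psi_nQ$. Thus $\xi_{n-1}T^{-1}=\xi_n\Delta(q^{-n}\rho)$ for $n\ge1$, where $\Delta(q^{-n}\rho)$ is invertible. We have $\xi_0=eQ$, and $\wt\xi_0=(\rho-1)\xi_0$ since $J'\wt Q=(A_0-1)Q$. Hence
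\[
\wt\xi_n=(\rho-1)\gamma(\rho)^{-1}\gamma(q^{-n}\rho)\,\xi_n .
\]
The preceding argument, with $x$ replaced by $1/x$, shows that the residue is multiplied by $(\rho-1)/\gamma(\rho)$. This proves \eqref{eq:key}.

By \eqref{eq:key},
\[
\wt u\wt A_\infty=\wt u+u(A_\infty-p)\big(\gamma(A_\infty),0\big),\qquad
\wt A_0\wt v=p\wt v+\begin{pmatrix}\gamma(A_0)^{-1}\\0\end{pmatrix}(A_0-1)v .
\]
These give the last two equations of \eqref{eq:main}. Also $\wt vT^{-n}\wt u=\Theta_0\diag(0,T^{-n})\Theta_\infty$. By \eqref{eq:Syl} and \eqref{eq:Sylhat}, both $\wt D_n$ and $\Theta_0\wh D_n\Theta_\infty$ therefore solve
\[
\wt A_0X-q^nX\wt A_\infty=\wt A_0\wt vT^{-n}\wt u .
\]
The solution is unique, since $\wt A_0$ and $q^n\wt A_\infty$ have no common eigenvalue. This proves \eqref{eq:main} for generic realizations, and hence for all. Since $\det\wt D\not\equiv0$, the matrices $\Theta_0$ and $\Theta_\infty$ are invertible.

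$(ii)$ The recursions for the coefficients of $\wt\Psi$ and $\wt\Phi$ can be solved within the algebra of matrices preserving $\cN\subset\cU$. So $\wt D(x)$ preserves both spaces, and it induces the canonical connection matrix of $\ol B$ on $\cU/\cN$. By \eqref{eq:main}, $\Theta_0^{-1}\cU=\wh\cU$ and $\Theta_\infty\cN=\wh\cN$. It follows that $\Theta_\infty\cU=\wh D(x)^{-1}\wh\cU$ and $\Theta_0^{-1}\cN=\wh D(x)\wh\cN$.
\end{proof}

Equations \eqref{eq:main} and \eqref{eq:key}, together with Lemma~\ref{lem:theta}$(i)$ and continuity, give
\[
J'\wt D(x)J=(A_0-1)\gamma(A_0)^{-1}\,D(x)\,\gamma(A_\infty)(p-A_\infty).
\]
So the old connection coefficients reappear, multiplied by $q$-gamma factors. This is a $q$-analogue of Oshima's rule for differential equations \cite{Osh}. For $m=d=1$ it is a coefficient in Watson's connection formula for ${}_2\phi_1$.

When the eigenvalues $1$ and $p$ are semisimple, \eqref{eq:MC} is a matrix of theta functions.

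\begin{Corollary}\label{cor:theta}
In Theorem~$\ref{thm:conn}$, let $T$ be diagonal, $A_0=\diag(A_0',1)$ and $A_\infty=\diag(A_\infty',p)$, where neither $1$ nor $p$ is an eigenvalue of $A_0'$ or $A'_\infty$. Write $v=\binom{v'}{v''}$ and $u=(u',u'')$ accordingly, and let a prime denote the upper left block. Let $G'$ be the matrix \eqref{eq:G} formed from $(A_0',D',A_\infty',v',T,u')$. Let the columns of $N_\infty$ be a basis of $\ker v''$, and let the rows of $N_0$ be a basis of the left kernel of $u''$. Then the $q$-middle convolution has the connection datum
\[
\big(\diag(A_0',p),\ \ol D,\ \diag(A_\infty',1)\big),\qquad \ol D(x)=\diag(1,N_0)\,G'(x)\,\diag(1,N_\infty).
\]
The upper left block of $\ol D(x)^{-1}$ is $\omega(A_\infty')^{-1}\big(D(x/p)^{-1}\big)'\omega(A_0')$.
\end{Corollary}

\begin{proof}
We have $\wh A_0=\wh A_0'\oplus1$ and $\wh A_\infty=\wh A_\infty'\oplus p$. The space $\wh\cU$ is the first summand at $0$, and $\wh\cN$ is the second summand at $\infty$. By Lemma~\ref{lem:theta}$(i)$, the block of $\wh D$ between the first summands is $L_0'G'L_\infty'$.

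The remaining rows of $\wh D$ are constant, because $\alpha_n$ vanishes there for $n\ne0$. Hence they vanish on the spectral subspaces of $\wh A_\infty$ for the eigenvalues other than $1$. On an eigenvector $(0,c)$ with eigenvalue $1$ they take the value $v''c/(1-p)$. Dually, the remaining columns are constant, they lie in the $p$-eigenspace of $\wh A_0$, and their $\C^d$-component is $pu''/(1-p)$.

In the coordinates given by $L_0'$ and $L_\infty'$, the map \eqref{eq:MC} is therefore obtained from $G'$ by restricting the last variable to $\ker v''$ and reducing the last component modulo $\im u''$. The final assertion follows from Lemma~\ref{lem:theta}$(ii)$, since $L_0'\binom10=\binom{\delta(A_0')^{-1}}0$ and $(1,0)L_\infty'=(\delta(A_\infty'),0)$.
\end{proof}

\section{Connection matrix for resonant parameters}\label{sec:res}

Without further hypotheses, the connection datum of $B$ does not determine that of $\ol B$. Take $B(x)=(1-x/a)/(1-x/b)$ with $a\ne b$ and $p\notin\{b/a,qb/a\}$. The systems with matrices $B$ and $qB$ are gauge equivalent, but their $q$-middle convolutions have ranks $1$ and $2$. We show that the composition factors of rank at least two are always determined.

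\begin{Theorem}\label{thm:res}
Let $B$ be any Fuchsian system and let $p\notin q^{\Z}$. Take a connection datum of $B$ satisfying \eqref{eq:N}, which always exists, and a pole triple of minimal size. Then $(\wh A_0,\wh D,\wh A_\infty)$ and the connection datum of $\ol B$ have the same composition factors of rank at least two, counted with multiplicity. In particular, if the $q$-middle convolution is irreducible of rank at least two, its connection datum is the unique composition factor of $(\wh A_0,\wh D,\wh A_\infty)$ of rank at least two.
\end{Theorem}

\begin{proof}
Choose generic realizations $B^{(j)}$ converging to the given one. Enlarge $\mathbf b$ so that $\Sp T\subset\mathbf bq^{\Z}$.

\emph{Step $1$. Convergent data.} Let $\Pi$ be the spectral projector of $B(0)$ for one eigenvalue. The gauge transformation by $1-\Pi+x^{\pm1}\Pi$ keeps the system regular at $0$ and multiplies that eigenvalue by $q^{\pm1}$. Finitely many such steps move the spectrum to any prescribed representatives modulo $q^{\Z}$, and then the canonical solution exists. This gives data satisfying \eqref{eq:N}. Two solutions $\Psi$ with the same representatives differ by a constant factor.

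Each step is continuous in $B$ if we use the projector for the cluster of nearby eigenvalues, and the same applies at $\infty$. So the $B^{(j)}$ have data $\mathbf D^{(j)}$ converging to the given datum $\mathbf D$. Likewise the $\wt B^{(j)}$ have data $\wt{\mathbf D}^{(j)}$ converging to a datum $\wt{\mathbf D}$ of $\wt B$ with spectra $\Sp A_0\cup\{p\}$ and $\Sp A_\infty\cup\{1\}$.

\emph{Step $2$. Comparison for fixed $j$.} We represent the poles of $\mathbf D^{(j)}$ by points near $\mathbf b$. In eigenbases, this datum with its pole triple arises from the canonical one by the following moves and their inverses.
\begin{itemize}
\item An eigenvalue of $A_0$ is multiplied by $q$. The corresponding row of $D$ is multiplied by $x$, and that of $v$ by $T$.
\item An eigenvalue of $A_\infty$ is multiplied by $q$. The corresponding column of $D$ is multiplied by $x^{-1}$, and that of $u$ by $T^{-1}$.
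\item The triple $(v_k,b_k,u_k)$ is replaced by $(A_0v_k,qb_k,u_kA_\infty^{-1})$.
\end{itemize}
By the functional equations of $\phi$, these moves multiply a row of $G$ by $x$, a column of $G$ by $x^{-1}$, and a row of $G$ by $p^{-1}$, respectively. So Lemma~\ref{lem:theta}$(i)$ and Theorem~\ref{thm:conn} show that the multiplicative convolution $\wh{\mathbf D}^{(j)}$ of $\mathbf D^{(j)}$ is isomorphic to $\wt{\mathbf D}^{(j)}$. For large $j$ the isomorphism is constant, since the spectra of both lie near the same non-resonant sets.

\emph{Step $3$. Convergent pole triples.} Let $(v,T,u)$ be the pole triple of $\mathbf D^{(j)}$. By genericity, the columns of $u,T^{-1}u,\dots,T^{1-d}u$ span $\C^d$. Take as a basis $d$ of these columns whose determinant has maximal modulus. By Cramer's rule, all the columns then have coordinates of modulus at most $1$. Hence $u$ is bounded in $j$, and so is $T^{-1}$ by the Cayley--Hamilton theorem. The matrix $v$ is bounded because the $r_n=vT^{-n}u$ converge.

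Along a subsequence, the triples converge to a pole triple of $\mathbf D$, which need not be minimal. Then $\wh{\mathbf D}^{(j)}$ converges to the corresponding convolution $\wh{\mathbf D}$. Its determinant is not identically zero, by \eqref{eq:det}.

\emph{Step $4$. Characters.} Fix $x_0\notin\mathbf bq^{\Z}$ where both limit matrices are invertible. Attach to a datum the module over a free algebra whose generators act by
\[
A_\infty,\qquad D(x_0)^{-1}A_0D(x_0),\qquad D(x_0)^{-1}D(x)\quad\big(x\in\C^\times\setminus\mathbf bq^{\Z}\big).
\]
As the spectra are non-resonant, subobjects of the datum are given by constant subspaces, and they correspond to submodules. By Step~2, every word in the generators has the same trace for $\wh{\mathbf D}^{(j)}$ and $\wt{\mathbf D}^{(j)}$ when $j$ is large. So the modules of $\wh{\mathbf D}$ and $\wt{\mathbf D}$ have the same character. Finite-dimensional complex representations with the same character have the same composition factors.

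\emph{Step $5$. Factors of rank one.} If the pole triple is not minimal, then $T$ has a left eigenvector $\ell$ with $\ell u=0$ or an eigenvector $c$ with $vc=0$. In the first case $(0,\ell)$ defines a quotient of $\wh{\mathbf D}$ of rank one. Its kernel is the convolution for the triple restricted to $\ker\ell$. In the second case $(0,c)$ spans a subobject of rank one. The quotient is the convolution for the triple on $\C^d/\C c$. So passing to the minimal triple removes only factors of rank one. By Proposition~\ref{prop:border}, the same is true of passing from $\wt B$ to $\ol B$.
\end{proof}

\section{$q$-Painlev\'e VI equation and $q$-Heun equation}\label{sec:PVI}

We use the notation of \cite[Section 3]{STT}. The Jimbo--Sakai matrix $A(x)$ is a $2\times2$ quadratic polynomial with leading coefficient $\diag(\chi_1,\chi_2)$. The eigenvalues of $A(0)$ are $t\theta_1$ and $t\theta_2$, and the zeros of $\det A(x)$ are $ta_1$, $ta_2$, $a_3$, $a_4$. Set
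\[
B(x)=\frac{ta_1a_2}{\theta_1}\,\frac{A(x)}{(x-ta_1)(x-ta_2)},\qquad
\rho=\frac{\theta_2}{\theta_1},\quad \kappa=\frac{\chi_1ta_1a_2}{\theta_1},\quad p=\frac{\chi_2ta_1a_2}{\theta_1}.
\]
Then $\Sp B(0)=\{\rho,1\}$, $B_\infty=\diag(\kappa,p)$ and $b_i=ta_i$. As in \cite{STT}, the matrices $B_0$, $B_1$, $B_2$ have rank one and $\kappa\ne1,p$. The matrix $\ol F$ has size two, and in the basis used there $\ol F(\infty)=\diag(\kappa,1)$. Let $y_1$ and $\check y_1$ be the first components of the unknowns for $B$ and $\ol F$. The following theorem replaces the formal statements \cite[Theorems 3.1 and 5.2]{STT}.

\begin{Theorem}
Let $q^\nu\notin\{1,p,\rho,\kappa\}q^{\Z}$. The transformation \eqref{eq:transf} is an isomorphism between the two-dimensional spaces $\cS_\nu(B)$ and $\cS_\nu(\ol F)$. Up to a constant factor, it sends $y_1=\sum_ny_{1,n}x^{n+\nu}$ to $\check y_1=\sum_n\mu(w_n)y_{1,n}x^{n+\nu}$.

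If moreover $p\notin q^{\Z_{>0}}$ and $a_j/b_i\notin q^{\Z_{\ge0}}$ for $i=1,2$ and $j=3,4$, then up to a constant factor
\begin{equation}\label{eq:y1}
\check y_1(x)=\oint\frac{y_1(s)}{s-x}\,P_\lambda(x,s)\,e_\nu(x/s)\,ds,
\end{equation}
where the contour separates $\{qb_1,qb_2,x/p\}q^{\Z_{\ge0}}$ from $\{a_3,a_4,x\}q^{\Z_{\le0}}$.
\end{Theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:int}$(i)$ and Lemma~\ref{lem:Floquet}$(ii)$ with $d=2$. The first coordinate on $\C^{2+2}$ is a left eigenvector of $\wt B_\infty$ with eigenvalue $\kappa\ne1,p$. So it vanishes on $\cN$ but not on $\cU$, and it induces a non-zero multiple of $\check y_1$. Now use \eqref{eq:transf} and \eqref{eq:K2}.
\end{proof}

By \cite[Proposition 4.1]{STT}, this convolution realizes the element $s_5s_2s_1s_0s_2s_3s_2s_0s_1s_2$ of $W\big(D_5^{(1)}\big)$. We obtain its action on the monodromy. Write $\phi_k(a)=\phi(x/b_k;a)$.

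\begin{Theorem}
Assume that $p,\,a_1/a_2\notin q^{\Z}$ and $\rho,\kappa\notin q^{\Z}\cup pq^{\Z}$. Choose bases with $A_0=\diag(\rho,1)$ and $A_\infty=\diag(\kappa,p)$, and write $v=(v_{ik})$, $u=(u_{kj})$. Then $\ol F$ has the connection datum $\big(\diag(\rho,p),\ol D,\diag(\kappa,1)\big)$ with
\[
\ol D=\begin{pmatrix}D_{11}(x)&v_{11}v_{22}\phi_1(1/\rho)-v_{12}v_{21}\phi_2(1/\rho)\\
u_{11}u_{22}\phi_1(\kappa/p)-u_{12}u_{21}\phi_2(\kappa/p)&u_{22}v_{22}\phi_1(1/p)+u_{12}v_{21}\phi_2(1/p)\end{pmatrix}.
\]
The function $\Lambda(x,x')=D_{11}(x)\big(D(x')^{-1}\big)_{11}$, which does not depend on the normalization of the local solutions, transforms linearly:
\[
\ol\Lambda(x,x')=\frac{\vartheta(\rho)\,\vartheta(\kappa/p)}{\vartheta(\kappa)\,\vartheta(\rho/p)}\,\Lambda(x,x'/p).
\]
\end{Theorem}

\begin{proof}
Apply Corollary~\ref{cor:theta}. Since $\ol F$ has size two, $v''$ and $u''$ are non-zero. So we may take $N_\infty={}^t(v_{22},-v_{21})$ and $N_0=(u_{22},-u_{12})$.
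\end{proof}

Finally we consider the $q$-Heun equation with non-zero parameters satisfying $l_1l_2l_3l_4=q^2h_1h_2h_3$,
\begin{multline}\label{eq:Heun}
\big(x-h_1q^{1/2}\big)\big(x-h_2q^{1/2}\big)g(x/q)+l_3l_4\big(x-l_1q^{-1/2}\big)\big(x-l_2q^{-1/2}\big)g(qx)\\
-\big\{(l_3+l_4)x^2+l_3l_4Ex+qh_1h_2(1+h_3)\big\}g(x)=0 .
\end{multline}
With $p=q/l_4$, the transformed equation of \cite[Theorem 5.4]{STT} is
\begin{multline}\label{eq:Heun2}
\big(x-ph_1q^{1/2}\big)\big(x-ph_2q^{1/2}\big)\check g(x/q)+ql_3\big(x-l_1q^{-1/2}\big)\big(x-l_2q^{-1/2}\big)\check g(qx)\\
-\big\{(l_3+q)x^2+ql_3Ex+qph_1h_2(1+ph_3)\big\}\check g(x)=0 .
\end{multline}

\begin{Theorem}
Let $q^\nu\notin\{1,p,1/l_3,1/h_3\}q^{\Z}$. The formal solutions $g=\sum_{n\in\Z}g_nx^{n+\nu}$ of \eqref{eq:Heun} form a two-dimensional space, and each of them sums to a meromorphic solution. The map $g_n\mapsto\mu(w_n)g_n$ is an isomorphism onto the corresponding space for \eqref{eq:Heun2}.

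If $p\notin q^{\Z_{>0}}$, then $\check g$ is the integral \eqref{eq:K2} with $f_n=g_n$, $S_0=\{l_1,l_2\}q^{1/2+\Z_{\ge0}}$ and $S_\infty=\{h_1,h_2\}q^{-1/2+\Z_{\le0}}$. If also $h_i/l_j\notin q^{\Z_{>0}}$ for $i,j=1,2$, it is a single contour integral of the form \eqref{eq:y1}.
\end{Theorem}

\begin{proof}
Equation \eqref{eq:Heun} is the recurrence $a(w_{n-1})g_{n-1}+b(w_n)g_n+c(w_{n+1})g_{n+1}=0$, where
\begin{gather*}
a(w)=w^{-1}(1-l_3w)(1-l_4w),\qquad c(w)=qh_1h_2w^{-1}(1-w)(1-h_3w),\\
b(w)=-(h_1+h_2)q^{1/2}w^{-1}-l_3l_4\big(E+(l_1+l_2)q^{-1/2}w\big).
\end{gather*}
The numbers $a(w_n)$ and $c(w_n)$ do not vanish, so the space has dimension two. The ratios of the coefficients are bounded as $n\to\pm\infty$, so the halves $g^\pm$ converge. They satisfy \eqref{eq:Heun} with opposite inhomogeneous terms of the form $x^\nu$ times a linear polynomial. Hence they continue meromorphically with poles in $S_\infty$ and $S_0$, and their sum is a solution. The same applies to \eqref{eq:Heun2}, whose coefficients satisfy
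\[
\check a(w/q)=p\,a(w/q)/\delta(w),\qquad \check b(w)=p\,b(w),\qquad \check c(w)=p\,\delta(w)c(w).
\]
So its recurrence for $\mu(w_n)g_n$ is $p\mu(w_n)$ times the recurrence for $g_n$. The rest is Lemma~\ref{lem:kernel}.
\end{proof}

\section{Concluding remarks}\label{sec:CR}

We have realized the $q$-middle convolution by convergent contour integrals, and we have computed its effect on the connection matrix. The results hold in every rank. In particular they apply to the convolution used in \cite{Nob} for the system with $E_8^{(1)}$-symmetry, after the change of normalization explained in \cite{AN}.

Multiplying $B(x)$ by $(1-x/a)/(1-x/b)$ multiplies $D(x)$ by $\vartheta(x/a)/\vartheta(x/b)$. Consider a system built from one of rank one by such multiplications, constant multiples and $q$-middle convolutions. Its connection matrix can be computed step by step, provided that each convolution satisfies the hypotheses of Theorem~\ref{thm:conn} or gives an irreducible system of rank at least two.

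Some cases are not covered. Section~\ref{sec:int} allows an irregular singularity at $\infty$, but not at $0$, where the series $Y^+$ may diverge. We have not treated the Stokes data of irregular systems. For resonant systems with reducible convolution, Theorem~\ref{thm:res} does not describe the factors of rank one or the extensions between factors. By the example in Section~\ref{sec:res}, a complete description needs more than the connection datum.

\end{document}
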